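\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kah}{\mathcal K}
\newcommand{\CY}{\operatorname{CY}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddc}{dd^{c}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\title{Rigid Nef Classes and Point Collapse on Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a nonzero nef class of square zero on a K3 surface. Fu and
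Ouyang proved that $\alpha$ carries exactly one closed positive current
precisely when the Ricci-flat metrics in the classes $\alpha+t\kappa$, with
$\kappa$ K\"ahler, shrink to a point as $t\to0^+$. We give a short proof
that needs no structure theory of collapsing metrics. Its main step is to
insert a smoothed distance function into a Monge--Amp\`ere equation and
apply the Cauchy--Schwarz inequality.

The same proof gives the equivalence for every nef class on a Calabi--Yau
manifold of any dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a Calabi--Yau manifold $X$ of complex dimension $n\ge1$, that is, a
compact connected K\"ahler manifold with $c_1(X)=0$ in $H^2(X,\R)$. By Yau's
theorem \cite{Yau}, each class $\beta$ in the K\"ahler cone $\Kah_X$ has
exactly one Ricci-flat K\"ahler representative $\CY(\beta)$. We write
$D(\beta)$ for its diameter. When $\beta$ tends to a nef class
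$\alpha\in\overline{\Kah_X}$, one can take limits of $\CY(\beta)$ either as
currents or as metrics.

On the side of currents, every weak limit is a closed positive
$(1,1)$-current in $\alpha$. If $\alpha$ has only one closed positive
representative, it is said to be \emph{rigid}. Rigid classes on K3 surfaces
appear in the work of Cantat on automorphisms \cite{Cantat}, and large
families of them were found by Filip--Tosatti \cite{FT} and
Sibony--Soldatenkov--Verbitsky \cite{SSV}.

On the metric side, the volume tends to zero when $\alpha^n=0$, but the
diameter need not. For example, Gross--Wilson \cite{GW} showed that a
general elliptic K3 surface collapses to its base. Collapsed limits of K3
metrics were studied in general by Sun--Zhang \cite{SZ}, building on
Cheeger--Fukaya--Gromov \cite{CFG} and Cheeger--Tian \cite{CT}. We refer to
\cite{Tosatti} for a survey of such degenerations.

Fu and Ouyang \cite{FO} discovered that, on a K3 surface, rigidity decides
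whether the diameter tends to zero. Our first result is their theorem, with
no restriction on the dimension or on the nef class.

\begin{theorem}\label{thm:equivalence}
For a nef class $\alpha$ on a Calabi--Yau manifold $X$, each of the
following properties implies the other two.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $\alpha$ is rigid.
\item Whenever K\"ahler classes $\beta_i$ converge to $\alpha$, one has
$D(\beta_i)\to0$.
\item There is $\kappa\in\Kah_X$ with $\lim_{t\to0^+}D(\alpha+t\kappa)=0$.
\end{enumerate}
\end{theorem}

The case where $X$ is a K3 surface, $\alpha\ne0$ and $\alpha^2=0$ is
\cite[Theorem~1.1]{FO}. Fu and Ouyang also treat flat tori, and they prove
(iii)$\Rightarrow$(i) in all dimensions. To our knowledge,
(i)$\Rightarrow$(ii) is new for general $X$.

That implication is the difficult one. In \cite[Sections~5 and~6]{FO},
rational rays are handled by Riemann--Roch. For irrational rays, the
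Sun--Zhang classification, period estimates of Ouyang--Tian and a lattice
argument show that a limit of positive diameter is an interval. Fibrations
over this interval then supply functions with uniformly bounded
\emph{Hessian}, which are used to perturb the K\"ahler potential.

We perturb the volume form instead. Yau's theorem then guarantees that the
new form is positive, and a function with bounded \emph{gradient} is enough.
A distance function has this property on any manifold, so no limit space has
to be considered.

Our second result is the estimate obtained in this way. Let $\delta(\alpha)$
be the $L^1$ diameter of the set of normalized potentials of closed positive
currents in $\alpha$, an invariant introduced in \cite{SSV}
(see Definition~\ref{def:delta}).

\begin{theorem}\label{thm:comparison}
Put $c_n=8^{-4n-4}/n$. Every K\"ahler class $\beta$ on a Calabi--Yau
manifold of dimension $n$ satisfies
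\[
c_nD(\beta)^2\le\delta(\beta)\le2nD(\beta)^2.
\]
\end{theorem}

Theorem~\ref{thm:equivalence} follows because $\delta$ vanishes exactly on
rigid classes, is upper semicontinuous, and does not decrease when a
K\"ahler class is added. Combined with the rigidity theorem of \cite{SSV},
it has the following consequence in higher dimensions.

\begin{corollary}\label{cor:hyperkahler}
Let $X$ be a compact irreducible hyperk\"ahler manifold with $b_2(X)\ge7$
and Beauville--Bogomolov--Fujiki form $q$. Let $\alpha$ be a nef class with
$q(\alpha)=0$ and $\alpha^\perp\cap H^2(X,\Q)=\{0\}$. Then $D(\beta_i)\to0$
for all K\"ahler classes $\beta_i\to\alpha$.
\end{corollary}

Several ideas below come from earlier work. Up to the value of the constant,
the upper bound in Theorem~\ref{thm:comparison} is given by the Green
function argument of \cite[Proposition~4.1]{FO}. We derive it from the
maximum principle, by a heat flow argument in the style of Ledoux
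\cite{Ledoux}. The semicontinuity of $\delta$ is due to \cite{SSV}, and we
include a proof of the case needed. Auxiliary Monge--Amp\`ere equations were
used to obtain uniform diameter bounds by Fu--Guo--Song \cite{FGS} and
Guo--Phong--Song--Sturm \cite{GPSS}. The bilinear form in
Section~\ref{sec:lower} is the one in Calabi's uniqueness argument, and
applying Cauchy--Schwarz to such forms is a standard device in
pluripotential theory \cite{Blocki,BBGZ}. Our contribution is the lower bound
in Theorem~\ref{thm:comparison} and its use in place of collapsing theory.
The other results of \cite{FO}, including the description of limits of
positive diameter, are neither used nor reproved.

\section*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI system.

\section{Background and conventions}\label{sec:background}

This section sets up notation, states the classical results that we quote,
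and defines $\delta$.

\subsection{Normalizations and classical results}

All functions are real valued. We take $d^c=i(\bar\partial-\partial)$, so
that $\ddc=2i\partial\bar\partial$. If $\nabla$ and
$\Delta=\operatorname{div}\nabla$ refer to the Riemannian metric of a
K\"ahler form $\omega$, then every smooth function $h$ satisfies
\begin{equation}\label{eq:pointwise}
n\,\ddc h\wedge\omega^{n-1}=(\Delta h)\,\omega^n,
\qquad
0\le dh\wedge d^ch\le|\nabla h|^2\omega.
\end{equation}

If $\omega$ and $\omega'$ are Ricci-flat K\"ahler forms on $X$, then
$\log((\omega')^n/\omega^n)$ is pluriharmonic, hence constant. All
Ricci-flat K\"ahler forms therefore define the same probability measure
\[
\mu=\frac{\omega^n}{\int_X\omega^n}.
\]
Means, and the norm $\|\cdot\|_1$ of $L^1$, always refer to $\mu$.

Besides Hodge theory, Bochner's formula and the maximum principle for the
heat equation, we use four classical facts.
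\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{fact:yau} \emph{Yau's theorem} \cite{Yau}. If $\omega$ is
K\"ahler and $F>0$ is smooth with $\int_XF\omega^n=\int_X\omega^n$, there is
a smooth $u$ with $\omega+\ddc u>0$ and $(\omega+\ddc u)^n=F\omega^n$.
\item\label{fact:bg} \emph{Bishop--Gromov comparison}
\cite[Chapter~7]{Petersen}. For the metric $\CY(\beta)$, a ball of radius
$r\le D(\beta)$ has $\mu$-measure at least $(r/D(\beta))^{2n}$.
\item\label{fact:smooth} \emph{Smoothing} \cite{GreeneWu}. If $L<L'$, an
$L$-Lipschitz function on a compact Riemannian manifold is a uniform limit of
smooth $L'$-Lipschitz functions.
\item\label{fact:compact} \emph{Compactness of potentials}
\cite[Proposition~8.5]{GZ}. If $\omega_0$ is K\"ahler, the functions
$\varphi\in L^1$ of mean zero with $\omega_0+\ddc\varphi\ge0$ form a compact
subset of $L^1$.
\end{enumerate}

\subsection{The \texorpdfstring{$L^1$}{L1} diameter of a nef class}

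For a smooth closed real $(1,1)$-form $\theta$, set
\[
\Phi(\theta)=\Bigl\{\varphi\in L^1:\ \theta+\ddc\varphi\ge0,\quad
\int_X\varphi\,d\mu=0\Bigr\}.
\]
By the $\ddc$-lemma, $\varphi\mapsto\theta+\ddc\varphi$ is a bijection from
$\Phi(\theta)$ onto the set of closed positive currents in $[\theta]$.
Replacing $\theta$ by a cohomologous form translates $\Phi(\theta)$.

\begin{definition}[{\cite[Section~3]{SSV}}]\label{def:delta}
For a nef class $\alpha=[\theta]$, put
\[
\delta(\alpha)=\sup\bigl\{\|\varphi-\varphi'\|_1:
\varphi,\varphi'\in\Phi(\theta)\bigr\}.
\]
\end{definition}

\begin{lemma}\label{lem:delta}
Let $\alpha$ be nef.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta(\alpha)$ is finite, and it vanishes exactly when $\alpha$ is
rigid.
\item $\limsup_i\delta(\beta_i)\le\delta(\alpha)$ for all K\"ahler classes
$\beta_i\to\alpha$.
\item $\delta(\alpha)\le\delta(\alpha+\kappa)$ for all $\kappa\in\Kah_X$.
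\end{enumerate}
\end{lemma}

\begin{proof}
Take K\"ahler classes $\beta_i\to\alpha$. Their harmonic representatives
$\theta_i$ for a fixed K\"ahler metric converge smoothly to a form
$\theta\in\alpha$. Choose a K\"ahler form $\omega_0$ with
$\omega_0\ge\theta_i$ for all $i$. Then $\Phi(\theta)$ and the nonempty sets
$\Phi(\theta_i)$ all lie in $\Phi(\omega_0)$, which is compact
by~\ref{fact:compact}. Since positivity is preserved under weak limits,
every sequence $\varphi_i\in\Phi(\theta_i)$ has a subsequence converging in
$L^1$ to an element of $\Phi(\theta)$.

In particular, $\Phi(\theta)$ is bounded and nonempty, which gives (a).
For (b), choose $\varphi_i,\varphi_i'\in\Phi(\theta_i)$ with
$\|\varphi_i-\varphi_i'\|_1\ge\delta(\beta_i)-1/i$, and pass to a
subsequence which realizes the upper limit and along which both potentials
converge. For (c), note that $\Phi(\theta)\subset\Phi(\theta+\eta)$ for any
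K\"ahler form $\eta\in\kappa$.
\end{proof}

\section{Small diameter forces currents to be close}\label{sec:upper}

Here we prove the upper bound in Theorem~\ref{thm:comparison}. In this
section and the next, $\beta$ is a K\"ahler class, and
\[
\omega=\CY(\beta),\qquad D=D(\beta),\qquad V=\int_X\omega^n.
\]
Distances, gradients and Laplacians are those of $\omega$.

\begin{proposition}\label{prop:upper}
One has $\delta(\beta)\le2nD^2$.
\end{proposition}

\begin{proof}
Let $\varphi_0,\varphi_1\in\Phi(\omega)$, and put
$T_j=\omega+\ddc\varphi_j$ and $\psi=\varphi_1-\varphi_0$. Each
$T_j\wedge\omega^{n-1}$ is a positive measure of mass $V$. By
\eqref{eq:pointwise}, every smooth function $h$ therefore satisfies
\begin{equation}\label{eq:mass}
\Bigl|\int_X\psi\,\Delta h\,d\mu\Bigr|
=\frac nV\Bigl|\int_Xh\,(T_1-T_0)\wedge\omega^{n-1}\Bigr|
\le2n\sup_X|h|.
\end{equation}

Now suppose $|h|\le1$, and let $h_s$ solve $\partial_sh_s=\Delta h_s$ with
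$h_0=h$. As $\omega$ is Ricci-flat, Bochner's formula gives
\[
(\partial_s-\Delta)\bigl(h_s^2+2s|\nabla h_s|^2\bigr)
=-4s|\nabla^2h_s|^2\le0.
\]
By the maximum principle, $h_s^2+2s|\nabla h_s|^2\le1$. Thus $|h_s|\le1$ for
all $s\ge0$, and $|\nabla h_\tau|\le1/D$ at time $\tau=D^2/2$. The
oscillation of $h_\tau$ is then at most $1$, so $|h_\tau-c|\le\frac12$ for
some constant $c$. Using that $\psi$ has mean zero, and applying
\eqref{eq:mass} to each $h_s$, we find
\[
\int_X\psi h\,d\mu
=\int_X\psi\,(h_\tau-c)\,d\mu-\int_0^\tau\!\!\int_X\psi\,\Delta h_s\,d\mu\,ds
\le\tfrac12\|\psi\|_1+nD^2.
\]
The supremum of the left side over smooth $h$ with $|h|\le1$ is
$\|\psi\|_1$. Hence $\|\psi\|_1\le2nD^2$.
\end{proof}

\section{Large diameter produces distant K\"ahler forms}\label{sec:lower}

We turn to the lower bound, for which we construct a second K\"ahler form in
$\beta$ whose potential is far from zero. Both $\delta(\beta)$ and
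$D(\beta)^2$ are multiplied by $t$ when $\beta$ is replaced by $t\beta$, so
it suffices to treat the case $D=1$.

\subsection{A test function and its Monge--Amp\`ere equation}

\begin{lemma}\label{lem:test}
If $D=1$, there is a smooth function $f$ of mean zero with
\[
|\nabla f|<1,\qquad|f|<1,\qquad\int_Xf^2\,d\mu\ge8^{-2n-2}.
\]
\end{lemma}

\begin{proof}
Choose points $x,y$ at distance $1$. Apply \ref{fact:smooth} to
$\frac34\dist(x,\cdot)$ and subtract the mean. This gives a smooth $f$ of
mean zero with $|\nabla f|\le\frac78$ and $f(y)-f(x)\ge\frac12$. Since $f$
vanishes somewhere and $D=1$, we have $|f|\le\frac78$. At one of the points
$x,y$ we have $|f|\ge\frac14$, so $|f|\ge\frac18$ on the ball of radius
$\frac18$ around that point. By~\ref{fact:bg}, this ball has measure at least
$8^{-2n}$.
\end{proof}

\begin{proposition}\label{prop:lower}
One has $\delta(\beta)\ge c_nD^2$.
\end{proposition}

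\begin{proof}
Assume $D=1$, and take $f$ from Lemma~\ref{lem:test}. The function $1+f$ is
positive and has mean one. By~\ref{fact:yau}, there is a smooth $u$, which we
normalize to have mean zero, such that
\[
\omega_u:=\omega+\ddc u>0,\qquad\omega_u^n=(1+f)\,\omega^n.
\]
Both $0$ and $u$ belong to $\Phi(\omega)$, so $\delta(\beta)\ge\|u\|_1$.

Consider the closed form
$\Theta=\sum_{k=0}^{n-1}\omega^k\wedge\omega_u^{n-1-k}$, which on a K3
surface is simply $\omega+\omega_u$. It satisfies
\begin{equation}\label{eq:theta}
\ddc u\wedge\Theta=\omega_u^n-\omega^n=f\omega^n,
\qquad
\int_X\omega\wedge\Theta=nV,
\end{equation}
the second identity because $[\omega_u]=[\omega]$. For smooth functions
$v,w$, put
\[
B(v,w)=\frac1V\int_Xdv\wedge d^cw\wedge\Theta.
\]
Only the $(1,1)$-part
$i\partial v\wedge\bar\partial w+i\partial w\wedge\bar\partial v$ of
$dv\wedge d^cw$ contributes, so $B$ is symmetric. Since $\omega$ and
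$\omega_u$ are positive, $\eta\wedge\Theta\ge0$ for every semipositive
$(1,1)$-form $\eta$. Thus $B$ is positive semidefinite, and
\eqref{eq:pointwise} together with $|\nabla f|<1$ gives
\[
B(f,f)\le\frac1V\int_X\omega\wedge\Theta=n.
\]
By Stokes' theorem and \eqref{eq:theta}, $B(v,u)=-\int_Xvf\,d\mu$ for every
smooth $v$. Taking $v=f$ and $v=u$, and using $|f|<1$, we get
\[
B(f,u)=-\int_Xf^2\,d\mu,
\qquad
B(u,u)=-\int_Xuf\,d\mu\le\|u\|_1.
\]
The Cauchy--Schwarz inequality for $B$ now yields
\[
8^{-4n-4}\le\Bigl(\int_Xf^2\,d\mu\Bigr)^2
\le B(f,f)\,B(u,u)\le n\|u\|_1\le n\,\delta(\beta).
\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Let $\beta_i\to\alpha$ be K\"ahler classes, let $\kappa\in\Kah_X$, and let
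$t>0$. The class $\alpha+t\kappa$ is K\"ahler because $\alpha$ is nef.
Theorem~\ref{thm:comparison} and parts (b) and (c) of Lemma~\ref{lem:delta}
give
\begin{equation}\label{eq:sandwich}
c_n\limsup_{i\to\infty}D(\beta_i)^2\le\delta(\alpha)
\le2nD(\alpha+t\kappa)^2.
\end{equation}
By Lemma~\ref{lem:delta}(a), property (i) means $\delta(\alpha)=0$. The first
inequality therefore proves (i)$\Rightarrow$(ii), and letting $t\to0^+$ in
the second proves (iii)$\Rightarrow$(i). Finally, (ii) applied to
$\beta_i=\alpha+t_i\kappa$, for arbitrary $t_i\to0^+$, gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperkahler}]
By \cite[Theorem~2.1(1)]{SSV}, a class satisfying these hypotheses is rigid.
Now apply Theorem~\ref{thm:equivalence}.
\end{proof}

\begin{remark}
No a priori bound on $D(\beta_i)$ was used. Since $\delta(\alpha)$ is finite,
\eqref{eq:sandwich} also recovers the known fact that Ricci-flat diameters
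stay bounded as the class approaches $\alpha$ \cite{TosattiLimits}.
\end{remark}

\end{document}
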